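# A short proof of the quadratic Bateman–Horn theorem over $\mathbb F_q[u]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin and Shusterman proved the Bateman–Horn conjecture for monic quadratic polynomials over $\mathbb F_q[u]$, where $q$ is a power of an odd prime $p$ and $q>2^{10}3^2e^2p^4$. We give a short proof. It needs only $q>2^{6}3^2e^2p^4$, and it keeps the power saving and the uniformity in the polynomial.

## 1. Introduction

Let $q$ be a power of an odd prime $p$, let $R=\mathbb F_q[u]$, and let $M_d$ be the set of monic polynomials of degree $d$. Write $|f|=q^{\deg f}$, and let $\pi$ denote a prime, that is, a monic irreducible polynomial.

Let $D\in R$ with $-D$ not a square. Let $\rho(A)$ be the number of $\nu \bmod A$ with $A\mid \nu^2+D$, and put
$$\mathfrak S(D)=\prod_\pi\frac{1-\rho(\pi)/|\pi|}{1-1/|\pi|},$$
with the factors grouped by degree.

**Theorem 1.** *Suppose $q>2^63^2e^2p^4$. Let $F=T^2+bT+c\in R[T]$ be irreducible, and put $D=c-b^2/4$. Then, as $d\to\infty$,*
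$$\#\{f\in M_d: F(f)\text{ is prime}\}\sim \frac{\mathfrak S(D)}2\cdot\frac{q^d}{d}.$$

This follows from a uniform statement.

**Theorem 2.** *Fix $0<\delta\le1$ and put*
$$\epsilon=\frac{\delta}{12p-1},\qquad \kappa_1=\frac{24(2-\delta)ep^2}{\delta\, q^{1/2}},\qquad \kappa_2=\frac{8ep}{\delta\, q^{1/3}}.$$
*Suppose $\kappa_1,\kappa_2<1$. Then, uniformly for $D$ with $-D$ not a square and $\deg D\le 2(1-\delta)d$,*
$$\sum_{f\in M_d}\Lambda(f^2+D)=\mathfrak S(D)q^d+O\Big(q^{d+o(d)}\big(\kappa_1^{\epsilon d/p}+\kappa_2^{6\epsilon d}\big)\Big).$$

### Previous work

Sawin and Shusterman proved Theorem 1 for $q>2^{10}3^2e^2p^4$ [SS2, Theorem 1.2], building on their twin prime theorem [SS1]. Kowalski [Ko] surveys their work. Their uniform version [SS2, Theorem 8.1] has the constants $96ep^2/(\delta q^{1/2})\ge2\kappa_1$ and $16ep/(\delta q^{1/3})=2\kappa_2$ in place of ours, and no factor $q^{o(d)}$. It therefore follows from Theorem 2.

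To my knowledge, [SS2] is the only proof in the literature. Its estimate for short sums was later generalized in [SS3], using vanishing cycles and the $\ell$-adic Fourier transform. Gou, Wang and Xu [GWX] recently treated prime pairs and Goldbach's problem for all odd $q>10^{200}$, but their unconditional results do not include quadratic polynomials.

### What is new

The main contribution is the proof. It replaces four substantial parts of [SS2].

| Step | In [SS2] | Here |
|---|---|---|
| Vanishing of cohomology | Change of hyperplane at infinity, Abhyankar's lemma, perverse sheaves | An additive twist and one translation |
| Betti numbers | Perverse filtrations, Fourier conductors | An Euler characteristic |
| Exceptional subsums | Quantitative Hilbert irreducibility | The divisor bound |
| Roots of quadratic congruences | Reduction theory, separately for definite and indefinite forms | Dirichlet approximation |

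The central idea is to twist a short sum by an additive character of the top coefficient. The twisted sum has cohomology in a single degree, and telescoping over the length of the sum removes the twist.

The outline is that of [SS1, SS2]: expand $\Lambda$ in terms of $\mu$, split into three ranges, and use the fact that $\mu$ is a character on polynomials with a fixed derivative. Two further devices come from [SS2]: removing one sheaf at a time in Proposition 3, and the multiplier $P$ in Proposition 6. Translations near infinity are used, differently, in [SS3], and the effect of an additive twist is in the spirit of [KL]. The passage from roots of congruences to Kloosterman fractions is Hooley's [Ho].

No result of these papers is assumed. We do not reprove the other theorems of [SS2], on general trace functions and on polynomials of higher degree.

### Notation and standard tools

Let $\overline{\mathbb F}$ be an algebraic closure of $\mathbb F_q$. Let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$, and let $\psi$ be a nontrivial additive character. For $\theta\in\mathbb F_q((1/u))$, let $\mathbf e(\theta)$ be $\psi$ of the coefficient of $u^{-1}$ in $\theta$. In $\mathbf e(h\bar x/y)$, the bar denotes the inverse modulo $y$.

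We write $f'$ for $\partial f/\partial u$. The function $\mu$ ignores nonzero constant factors. An *interval of dimension $r$* is a coset of $\{t\in R:\deg t<r\}$. Implied constants and $o(\cdot)$ terms depend only on $q$ and $\delta$.

We use the prime polynomial theorem, Weil's bound for quadratic characters, and the divisor bound: a nonzero $f$ has $O_\eta(|f|^\eta)$ divisors for each $\eta>0$. We also use Pellet's formula [Sw]. If $f\in R$ has degree $k\ge1$ and roots $\xi_1,\dots,\xi_k$, then
$$\mu(f)=\pm\chi\Big(\prod_i f'(\xi_i)\Big),\tag{1}$$
where the sign depends only on the leading term of $f$.

Étale cohomology appears only in Section 2. Let $\mathcal L_\chi(W)$ and $\mathcal L_\psi(Q)$ be the Kummer and Artin–Schreier sheaves, with trace functions $\chi(W)$ and $\psi(Q)$. Recall that $\mathcal L_\psi$ of a nonconstant affine function on affine space has no compactly supported cohomology. Besides base change and the projection formula, we need three facts, all also used in [SS2].

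**(E1) Trace formula and Deligne's bound** [De, 3.3.1]. Let $\mathcal F$ be lisse and pure of weight $0$ on a variety $X/\mathbb F_q$. The sum of its traces over $X(\mathbb F_q)$ has absolute value at most $\sum_i q^{i/2}\dim H^i_c(X_{\overline{\mathbb F}},\mathcal F)$.

**(E2) Artin vanishing** [SGA4, XIV 3.2]. A constructible sheaf on an affine variety of dimension $n$ over $\overline{\mathbb F}$ has $H^i=0$ for $i>n$. Dually, if the variety is smooth and the sheaf is lisse, then $H^i_c=0$ for $i<n$.

**(E3) Grothendieck–Ogg–Shafarevich** [SGA5, X 7.1]. A constructible sheaf $\mathcal G$ of generic rank $g$ on $\mathbb A^1_{\overline{\mathbb F}}$ has Euler characteristic given by
$$-\chi_c(\mathcal G)=-g+\operatorname{Sw}_\infty\mathcal G+\sum_{x\in\overline{\mathbb F}}\big(g-\dim\mathcal G_x+\operatorname{Sw}_x\mathcal G\big).$$
Tensoring with $\mathcal L_\chi(W)\otimes\mathcal L_\psi(Q)$ increases the Swan conductor at a point of $\mathbb P^1$ by at most $g$ times the pole order of $Q$ there [Ka, Chapter 1].

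## 2. Short character sums

Let $W\in\overline{\mathbb F}[z]$ be nonzero and let $Q\in\overline{\mathbb F}(z)$. Call the pair $(W,Q)$ *admissible* if $Q$ is regular at $\infty$ and every pole of $Q$ is a root of $W$. Its *conductor* is the number of distinct roots of $W$, plus the number of poles of $Q$ counted with multiplicity.

**Proposition 3.** *Let $V$ be an affine space of dimension $n\geq 0$ over $\overline{\mathbb F}$. Let $z_0,\dots,z_m$ be affine functions on $V$ such that any $n$ or fewer of their linear parts $z_i^\circ$ are linearly independent. Let $(W_i,Q_i)$, $1\le i\le m$, be admissible pairs whose conductors add up to $N$. Let*
$$\mathcal F=\mathcal L_\chi\Big(\prod_{i=1}^m W_i(z_i)\Big)\otimes\mathcal L_\psi\Big(z_0+\sum_{i=1}^m Q_i(z_i)\Big),$$
*extended by zero from the open set where the product is nonzero. Then $H^i_c(V,\mathcal F)=0$ for $i\ne n$, and $\dim H^n_c(V,\mathcal F)\le N^n/n!$.*

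*Proof.* The case $n=0$ is trivial (with $0^0=1$), so let $n\ge1$.

*Vanishing.* For $i<n$, apply (E2) to the open set in the statement. For $i>n$, let $\iota\colon V\to\mathbb P^n$ be the inclusion. We show that each higher direct image $\mathcal K=R^b\iota_*\mathcal F$, $b\geq0$, has zero stalk at each point $\xi$ at infinity. Then $H^i_c(V,\mathcal F)=H^i(V,\mathcal F)$, which vanishes for $i>n$ by (E2).

Let $I$ be the set of $i\ge1$ such that $z_i^\circ$ vanishes in the direction $\xi$. By independence, $|I|\le n-1$. By independence again, there is a vector $v$ such that the numbers $v_i=z_i^\circ(v)$ satisfy $v_0=1$ and $v_i=0$ for $i\in I$.

Translation $(\tau,x)\mapsto x+\tau v$ extends to a smooth map $\sigma\colon\mathbb A^1\times\mathbb P^n\to\mathbb P^n$, with $\sigma(\tau,\xi)=\xi$. Let $\mathrm{pr}$ be the projection to $\mathbb P^n$.

For $i\ge1$ outside $I$, the function $1/z_i$ is regular at $\xi$ and vanishes there. Taking the product and the sum over these $i$, we see that
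$$\phi=\prod_{i\notin I}\frac{W_i(z_i+\tau v_i)}{W_i(z_i)},\qquad \theta=\sum_{i\notin I}\big(Q_i(z_i+\tau v_i)-Q_i(z_i)\big)$$
are regular along $\mathbb A^1\times\{\xi\}$, where they equal $1$ and $0$.

Choose an open neighbourhood $\Omega$ of this line on which $\phi$ is invertible and $\theta$ is regular, and which avoids the zeros of $W_i(z_i)$ and $W_i(z_i+\tau v_i)$ for $i\notin I$. The sheaf $\mathcal E=\mathcal L_\chi(\phi)\otimes\mathcal L_\psi(\tau+\theta)$ is lisse on $\Omega$. The factors with $i\in I$ are invariant under the translation, so
$$\sigma^*\mathcal F\cong \mathrm{pr}^*\mathcal F\otimes\mathcal E\quad\text{on }\Omega\cap(\mathbb A^1\times V).$$
Smooth base change and the projection formula give $\sigma^*\mathcal K\cong\mathrm{pr}^*\mathcal K\otimes\mathcal E$ on $\Omega$. On $\mathbb A^1\times\{\xi\}$, this says that the constant sheaf $\mathcal K_\xi$ is isomorphic to $\mathcal K_\xi\otimes\mathcal L_\psi(\tau)$. Since $\mathcal L_\psi(\tau)$ is not constant, $\mathcal K_\xi=0$.

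*Dimension.* We induct on $m$, for all $n$ at once. For $m=0$ there is no cohomology. Otherwise write $\mathcal F=\mathcal F_1\otimes z_m^*\mathcal L$, where $\mathcal L$ is the sheaf on $\mathbb A^1$ attached to the last pair. Let $c$ be the conductor of that pair.

The hypotheses hold for $\mathcal F_1$ on $V$, and also on every fibre of $z_m$. By base change, $Rz_{m!}\mathcal F_1$ is therefore a single sheaf $\mathcal G$ in degree $n-1$. Its stalks, and so its generic rank, have dimension at most $B=(N-c)^{n-1}/(n-1)!$. The vanishing just proved and the projection formula give
$$\dim H^n_c(V,\mathcal F_1)=-\chi_c(\mathcal G),\qquad \dim H^n_c(V,\mathcal F)=-\chi_c(\mathcal G\otimes\mathcal L).$$

Compare these by (E3). Each distinct root of $W_m$ removes one stalk, which adds at most $B$. Each pole of $Q_m$ adds at most $B$ times its order to a Swan conductor. Hence
$$\dim H^n_c(V,\mathcal F)\le\frac{(N-c)^n}{n!}+cB\le\frac{N^n}{n!}.\qquad\square$$

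For $n\ge0$ let
$$V_n=\{s_0+s_1u^p+\dots+s_{n-1}u^{p(n-1)}:s_i\in\mathbb F_q\}.$$

**Corollary 4.** *Let $\mathcal A\subset\overline{\mathbb F}$ be finite and Galois-stable. Let $(W_\alpha,Q_\alpha)_{\alpha\in\mathcal A}$ be a Galois-equivariant family of admissible pairs, of total conductor at most $N$. Suppose that for some $\alpha_0$ we have $Q_{\alpha_0}=0$, and $W_{\alpha_0}$ has exactly one root, of odd multiplicity. For $s\in\mathbb F_q[u^p]$ put*
$$t(s)=\chi\Big(\prod_\alpha W_\alpha(s(\alpha))\Big)\,\psi\Big(\sum_\alpha Q_\alpha(s(\alpha))\Big),$$
*with $t(s)=0$ if the product vanishes. Then for $n\ge0$ and $0<\lambda\le1$,*
$$\Big|q^{-n}\sum_{s\in V_n}t(s)\Big|\le q\,\lambda^n\exp\Big(\frac N{\lambda\sqrt q}\Big).$$

*Proof.* Let $t_n$ be the average of $t$ over $V_n$. For $n\ge1$, orthogonality gives
$$t_{n-1}-t_n=q^{-n}\sum_{\tau\in\mathbb F_q^\times}\ \sum_{s\in V_n}t(s)\psi(\tau s_{n-1}).$$
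The points $\alpha^p$ are distinct. By Lagrange interpolation, any $n$ or fewer of the linear forms $\tau s_{n-1}$ and $s(\alpha)$, $\alpha\in\mathcal A$, are therefore independent. By equivariance, the product and the sum defining $t$ are functions of $s_0,\dots,s_{n-1}$ defined over $\mathbb F_q$. So Proposition 3 and (E1) give
$$|t_{n-1}-t_n|\le q\,\frac{(N/\sqrt q)^n}{n!}.$$

Now let $n\ge|\mathcal A|$, and pick one $\alpha$ from each Galois orbit, including $\alpha_0$. By the Chinese remainder theorem, the values $s(\alpha)\in\mathbb F_q(\alpha)$ are independent and uniformly distributed as $s$ runs over $V_n$. The orbit of $\alpha_0$ contributes to $t(s)$ the quadratic character of $\mathbb F_q(\alpha_0)$ evaluated at $W_{\alpha_0}(s(\alpha_0))$. This has mean zero, so $t_n=0$.

For any $n\geq 0$, telescoping now gives
$$|t_n|\le q\sum_{i>n}\frac{(N/\sqrt q)^i}{i!}\le q\lambda^n\exp\Big(\frac N{\lambda\sqrt q}\Big).\qquad\square$$

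## 3. Möbius sums

The following formula is due to Conrad, Conrad and Gross [CCG]. It was adapted to intervals in [SS2, §4.1]. We give a direct proof.

**Lemma 5.** *Let $H\in\mathbb F_q[u,T]$, and suppose that $\mathcal B=\overline{\mathbb F}[u,T]/(H,H')$ is finite-dimensional. Let $m(\alpha,\beta)$ be the dimension of its localization at $(\alpha,\beta)\in\overline{\mathbb F}^2$. Let $r_0\ge1$, and suppose that $H(u,S)$ has the same leading term, of positive degree, for all $S\in\overline{\mathbb F}[u]$ with $\deg S<r_0$. Then for $S\in\mathbb F_q[u^p]$ with $\deg S<r_0$,*
$$\mu(H(u,S))=\pm\chi\Big(\prod_{\alpha,\beta}(S(\alpha)-\beta)^{m(\alpha,\beta)}\Big),$$
*with a sign independent of $S$.*

*Proof.* For $S\in\overline{\mathbb F}[u]$ with $\deg S<r_0$, let $\Phi(S)$ be the determinant of multiplication by $H'|_{T=S}$ on $\overline{\mathbb F}[u]/(H(u,S))$. Since the leading term is fixed, $\Phi$ is a polynomial over $\mathbb F_q$ in the coefficients of $S$.

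Let $z$ be a variable. The module $\overline{\mathbb F}[z,u]/(H(u,S+z))$ is finite and free over $\overline{\mathbb F}[z]$. On it, multiplication by $H'|_{T=S+z}$ has determinant $\Phi(S+z)$. The cokernel is $\mathcal B$, with $z$ acting as $T-S(u)$. By the Smith normal form, the determinant is a nonzero scalar times the characteristic polynomial of $z$ on the cokernel:
$$\Phi(S+z)=c(S)\prod_{\alpha,\beta}(z+S(\alpha)-\beta)^{m(\alpha,\beta)},\qquad c(S)\ne0.$$

Here $c(S)$ is the coefficient of $z^{\dim\mathcal B}$, so it is a polynomial over $\mathbb F_q$ in the coefficients of $S$. It has no zeros over $\overline{\mathbb F}$, so it is a constant in $\mathbb F_q^\times$.

If $S\in\mathbb F_q[u^p]$, the derivative of $H(u,S)$ is $H'|_{T=S}$. Put $z=0$ and apply (1). $\square$

One estimate will handle both difficult ranges of the main sum. For monic $y$, write $y=y_1y_2$, where $y_2$ is the product of the primes that divide $y$ exactly once.

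**Proposition 6.** *Let $G=aT^2+2bT+c\in R[T]$, with $a\ne0$ and $\Delta=ac-b^2\ne0$. Let $\mathcal I$ be an interval of dimension $r\ge1$. Suppose that, for some $k$ and all $x\in\mathcal I$,*
$$\deg a\le k-2r,\qquad\deg(ax+b)\le k-r,\qquad\deg G(x)=k.\tag{2}$$
*Let $h\in R$, let $y$ be monic, and let $K\le\sqrt q/p$ satisfy*
$$\deg\Delta+2(k-r)+2\deg y\le Kr.\tag{3}$$
*Then*
$$\sum_{\substack{x\in\mathcal I\\ \gcd(x,y)=1}}\mu(G(x))\,\mathbf e\Big(\frac{h\bar x}y\Big)\ll q^r\,|y_1|^{1/2}\Big(\frac{epK}{\sqrt q}\Big)^{r/p}.$$

*Proof.* Since $k\ge2r$, (3) shows that $K\ge2$ and that $k$ and $\deg y$ are $O(r)$. In particular the claimed bound is at least $q^{r-r/(2p)}$. We may assume $r\ge2$.

**Step 1: shifting.** Choose $P\in\{1,u\}$ with $(\Delta/(aP)^2)'\ne0$. If $P=1$ fails, then $P=u$ works, because $p$ is odd. Put
$$n=\max(0,\lfloor r/p\rfloor-\deg y_1),$$
so that $\deg(Py_1^ps)<r$ for $s\in V_n$. Let $\Theta(x)$ be the summand, with $\Theta(x)=0$ if $\gcd(x,y)\ne1$. Then
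$$\sum_{x\in\mathcal I}\Theta(x)=\sum_{x\in\mathcal I}q^{-n}\sum_{s\in V_n}\Theta(x+Py_1^ps).\tag{4}$$

For $x\in\mathcal I$ write $H=G(x+PT)=a_1T^2+2b_1T+c_1$. Thus
$$a_1=aP^2,\qquad b_1=P(ax+b),\qquad \Delta_1:=a_1c_1-b_1^2=P^2\Delta.$$
The $4\times4$ Sylvester determinant of $H$ and $H'$ in the variable $T$ is
$$J=(a_1c_1'-a_1'c_1)^2-4(a_1b_1'-a_1'b_1)(b_1c_1'-b_1'c_1).$$
Expanding gives the identity
$$a_1^2J=E^2+4\Delta_1U^2,\qquad E=a_1\Delta_1'-2a_1'\Delta_1,\quad U=a_1b_1'-a_1'b_1.\tag{5}$$
Here $E=a_1^3(\Delta/(aP)^2)'$ is nonzero and independent of $x$. By (2), $\Delta=aG(x)-(ax+b)^2$ has degree at most $2(k-r)$. So (5) gives
$$\deg J\le\deg\Delta+2(k-r)+4.\tag{6}$$

Call $x$ *good* if $J\neq0$ and $J$ has a root $\alpha_0$ of odd multiplicity that is not a root of $a_1Ey$. Otherwise call $x$ *bad*.

**Step 2: few $x$ are bad.** If $x$ is bad, then $a_1^2J=gY^2$, where $Y\in R$ and $g$ is one of the $q^{o(r)}$ divisors, monic or not, of $a_1Ey$. Fix $g$, and let $L=\mathbb F_q(u,\sqrt{g\Delta_1})$. By (5), the integral elements
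$$\eta_\pm=gY\pm2U\sqrt{g\Delta_1}\in L$$
have the fixed nonzero product $gE^2$. So $\eta_+$ determines $\eta_-$, and hence $U$.

Since $[L:\mathbb F_q(u)]\le2$, the number of ideals dividing $gE^2$ in the integral closure of $R$ is at most the square of the number of divisors of $gE^2$. This leaves $q^{o(r)}$ choices for the ideal $(\eta_+)$. The valuations of $\eta_+$ at the one or two infinite places are $O(r)$, because both $\eta_\pm$ have poles of order $O(r)$ there. These data determine $\eta_+$ up to fewer than $q^2$ constants. Hence $U$ takes only $q^{o(r)}$ values on bad $x$.

We have $U=a_1^2\big((ax+b)/(aP)\big)'$. If $x$ and $\tilde x$ give the same $U$, then $((x-\tilde x)/P)'=0$, so $x-\tilde x$ involves only powers $u^i$ with $i\equiv\deg P \pmod p$. Thus there are at most $q^{r/p+o(r)}\ll q^{r-r/(2p)}$ bad $x$. Their contribution to (4) is acceptable.

**Step 3: common zeros of $H$ and $H'$.** Fix a good $x$. Suppose that $H(\alpha,T)$ and $H'(\alpha,T)$ both vanish identically for some $\alpha$. Then $(u-\alpha)^2$ divides $H$, and the inner sum in (4) is zero. We may therefore assume that this does not happen.

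For each $\alpha$ there are then at most two common roots $\beta$. They give independent vectors $(\beta^3,\beta^2,\beta,1)$ in the kernel of the Sylvester matrix at $u=\alpha$, so their number is at most $\operatorname{ord}_\alpha J$. Hence $H$ and $H'$ have at most $\deg J$ common zeros.

By (2), $G(x+t)=G(x)+2(ax+b)t+at^2$ has the same leading term for all $t\in\overline{\mathbb F}[u]$ with $\deg t<r$. So Lemma 5 applies to $H$, with $r_0=r-\deg P$.

Let $\mathcal O$ be the local ring of $\overline{\mathbb F}[u]$ at $\alpha_0$. Since $a_1$ is a unit there, $\mathcal O[T]/(H)$ is free of rank two, and multiplication by $H'$ on it has determinant $J/a_1^2$. The Smith normal form gives
$$\sum_\beta m(\alpha_0,\beta)=\operatorname{ord}_{\alpha_0}J,$$
which is odd.

Only one $\beta$ occurs in this sum. Indeed, two common roots would force $(a_1',b_1',c_1')=\omega(a_1,b_1,c_1)$ at $\alpha_0$, for some scalar $\omega$. This gives $\Delta_1'=2\omega\Delta_1$ at $\alpha_0$, and so $E(\alpha_0)=0$, a contradiction.

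**Step 4: the inner sum.** Put $X=x+Py_1^ps$. Since $X\equiv x\pmod{y_1}$, we may assume $\gcd(x,y_1)=1$. Write $h/y=h_1/y_1+h_2/y_2$. For $\gcd(X,y_2)=1$, partial fractions give
$$\mathbf e\Big(\frac{h\bar X}y\Big)=\mathbf e\Big(\frac{h_1\bar x}{y_1}\Big)\,\psi\Big(\sum_{y_2(\alpha)=0}\frac{h_2(\alpha)}{y_2'(\alpha)X(\alpha)}\Big).$$

Let $\mathcal A$ be the set of roots of $Jy_2$. For $\alpha\in\mathcal A$ put
$$X_\alpha(z)=x(\alpha)+P(\alpha)y_1(\alpha)^pz,\qquad B_\alpha(z)=\prod_\beta\big(y_1(\alpha)^pz-\beta\big)^{m(\alpha,\beta)},$$
$$(W_\alpha,Q_\alpha)=\begin{cases}\big(B_\alpha X_\alpha^2,\ h_2(\alpha)/(y_2'(\alpha)X_\alpha)\big)&\text{if }y_2(\alpha)=0,\\ (B_\alpha,\ 0)&\text{otherwise.}\end{cases}$$
The factors $X_\alpha^2$ detect the condition $\gcd(X,y_2)=1$.

If some $W_\alpha$ is zero, then $\Theta(X)=0$ for all $s\in V_n$. Otherwise the pairs are admissible and Galois-equivariant. By Lemma 5, on $V_n$ the function $\Theta(X)$ is a constant of modulus one times the function $t(s)$ of Corollary 4. By Step 3, (6) and (3), the total conductor is at most $\deg J+2\deg y_2\le Kr+4$. Step 3 also verifies the hypothesis at $\alpha_0$.

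Apply Corollary 4 with $\lambda=pK/\sqrt q$. We have $q^{-1/2}\le\lambda\le1$ and $n\ge r/p-1-\deg y_1$. So the inner average in (4) is
$$\ll\lambda^ne^{r/p}\ll|y_1|^{1/2}(e\lambda)^{r/p}.$$
Summing over the good $x$ finishes the proof. $\square$

## 4. Roots of quadratic congruences

From now on $-D$ is not a square and $\deg D<2d$. For $0\le i\le2d$, the divisor bound gives
$$\sum_{a\in M_i}\rho(a)=\sum_{\deg b<i}\#\{a\in M_i:a\mid b^2+D\}\le q^{i+o(d)}.\tag{7}$$

Dirichlet approximation takes an exact form over $R$. For $\theta\in\mathbb F_q((1/u))$ and $r\ge0$, there is *exactly one* coprime pair $(y,w)\in R^2$ with
$$y\text{ monic},\qquad\deg y\le r,\qquad\deg(y\theta-w)<-r.\tag{8}$$
For existence, solve $r$ linear equations in the $r+1$ coefficients of $y$, and then remove common factors. For uniqueness, two solutions satisfy $\deg(y\tilde w-\tilde yw)<0$. This uniqueness takes the place of reduction theory.

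**Lemma 7.** *Let $k,r\ge1$. The pairs $(A,\nu)$ with $A\in M_k$, $\deg\nu<k$ and $A\mid\nu^2+D$ are in bijection with the quadruples $(a,b,x,y)\in R^4$ such that*

1. *$\deg b<\deg a$ and $c=(b^2+D)/a$ lies in $R$;*
2. *$y$ is monic, $\deg y\le r$ and $\gcd(x,y)=1$;*
3. *$\deg(ax+by)<k-r$ and $ax^2+2bxy+cy^2\in M_k$.*

*Under this bijection $A=ax^2+2bxy+cy^2$, and $\mathbf e(h\nu/A)=\mathbf e(h\bar x/y)$ whenever $\deg h<r$.*

*Proof.* Consider the identities over $R$ of the form
$$\gamma^{\mathsf T}\begin{pmatrix}a&b\\b&c\end{pmatrix}\gamma=\begin{pmatrix}A&\nu\\\nu&C\end{pmatrix},\qquad\gamma=\begin{pmatrix}x&z\\y&w\end{pmatrix}\in\mathrm{SL}_2(R),$$
in which conditions 1–3 hold and $\deg\nu<k$. Taking determinants gives $AC-\nu^2=D$. Multiplying on the right by $\gamma^{-1}$ and comparing top left entries gives
$$ax+by=Aw-\nu y.\tag{9}$$
We show that each quadruple, and each pair, occurs in exactly one such identity. Let $n_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ for $t\in R$.

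A quadruple determines $\gamma$ up to $\gamma\mapsto\gamma n_t$. This replaces $\nu$ by $\nu+tA$, so exactly one choice has $\deg\nu<k$.

A pair determines $C$. By (9), conditions 2 and 3 amount to (8) for $\theta=\nu/A$. This fixes $(y,w)$, and so determines $\gamma$ up to $\gamma\mapsto n_t\gamma$. That change fixes $a$ and replaces $b$ by $b-ta$. Since $-D$ is not a square, $a\ne0$. So exactly one choice has $\deg b<\deg a$.

Finally, $xw\equiv1\pmod y$, and (8) gives $\deg(h\nu/A-hw/y)\le-2$ when $\deg h<r$. $\square$

The main term is a standard computation.

**Lemma 8.** *The product $\mathfrak S(D)$ converges to a positive number. The numbers $m_k=q^{-k}\sum_{A\in M_k}\mu(A)\rho(A)$ satisfy*
$$m_k\ll q^{-k/4+o(d)},\qquad-\sum_{k\ge1}km_k=\mathfrak S(D).$$

*Proof.* Put $w_\pi=(w/q)^{\deg\pi}$. For $|w|<1$,
$$\sum_{k\geq 0} m_kw^k=(1-w)Z(w),\qquad Z(w)=\prod_\pi\frac{1-\rho(\pi)w_\pi}{1-w_\pi}.$$
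Since $\rho(\pi)=1+\left(\frac{-D}\pi\right)$, we have
$$\log Z(w)=Z_0(w)-\sum_{n\ge1}\sigma_nw^n,\qquad\sigma_n=q^{-n}\sum_{\deg\pi=n}\Big(\frac{-D}\pi\Big).$$
Here $Z_0(w)=\sum_\pi O(|w_\pi|^2)$ is holomorphic and $O(1)$ on $|w|\le q^{1/4}$.

If $D$ is not a constant times a square, Weil's bound gives
$$\sigma_n\ll\min(1,dq^{-n/2})\le d^{2/3}q^{-n/3}.$$
Otherwise $\left(\frac{-D}\pi\right)=(-1)^{\deg\pi}$ for $\pi\nmid D$, so $\sigma_n-(-1)^n/n$ obeys the same bound. The terms $(-1)^n/n$ contribute the factor $1+w$ to $Z$, and their sum converges to $-\log2$.

In both cases $Z$ extends holomorphically to $|w|\le q^{1/4}$, with $|Z(w)|\le\exp(O(d^{2/3}))$ there, and the product $\mathfrak S(D)$ converges to $Z(1)>0$. Cauchy's estimate bounds $m_k$. Differentiating $(1-w)Z(w)$ at $w=1$ gives the identity. $\square$

## 5. Proofs of the theorems

*Proof of Theorem 2.* Let $d$ be large. The identity $\Lambda(g)=-\sum_{A\mid g}\mu(A)\deg A$, summed over monic $A$, gives
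$$\sum_{f\in M_d}\Lambda(f^2+D)=-\sum_{k=1}^{2d}k\Sigma_k,\qquad\Sigma_k=\sum_{A\in M_k}\mu(A)\,\#\{f\in M_d:A\mid f^2+D\}.$$

**The range $k\le d$.** Here $\Sigma_k=q^dm_k$. By Lemma 8 this range contributes $\mathfrak S(D)q^d+O(q^{3d/4+o(d)})$. The error is acceptable because $\kappa_1\ge q^{-1/2}$.

**The range $k=d+j$ with $\epsilon d<j\le d$.** Write $f^2+D=aA$, with $a\in M_{d-j}$. Write $f=ax+b$, with $x\in M_j$ and $\deg b<\deg a$. Then $a\mid b^2+D$, and
$$\Sigma_k=\sum_{a,b}\ \sum_{x\in M_j}\mu\Big(ax^2+2bx+\frac{b^2+D}a\Big).$$

Apply Proposition 6 with $r=j$, $y=1$, $h=0$ and $\Delta=D$. Condition (2) holds with equality. The left side of (3) is $\deg D+2d\le2(2-\delta)d$. Since $d<12pj/\delta$, we may take $K=24p(2-\delta)/\delta$, for which $epK/\sqrt q=\kappa_1<1$. By (7) there are at most $q^{d-j+o(d)}$ pairs $(a,b)$, so
$$\Sigma_k\ll q^{d+o(d)}\kappa_1^{j/p}\le q^{d+o(d)}\kappa_1^{\epsilon d/p}.$$

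**The range $k=d+j$ with $0<j\le\epsilon d$.** By orthogonality, the number of $f\in M_d$ with $f\equiv\nu\pmod A$ is
$$q^{-j}\sum_{\deg h<j}\mathbf e\Big(\frac{h(\nu-u^d)}A\Big).$$
Since $u^d/A$ has leading term $u^{-j}$, the factor $\mathbf e(-hu^d/A)$ does not depend on $A\in M_k$. Therefore
$$|\Sigma_k|\le\max_{\deg h<j}\Big|\sum_{(A,\nu)}\mu(A)\,\mathbf e\Big(\frac{h\nu}A\Big)\Big|,$$
where $(A,\nu)$ runs over the pairs in Lemma 7.

Apply that lemma with $r=\lfloor(\delta d+j)/2\rfloor$. This choice satisfies $j\le r$ and $\deg D\le2k-4r$. The sum becomes
$$\sum_{a,b,y}\ \sum_x\mu(ax^2+2bxy+cy^2)\,\mathbf e\Big(\frac{h\bar x}y\Big).$$
In every term $aA=(ax+by)^2+Dy^2$ has degree at most $2k-2r$, so $\deg a\le k-2r$.

For fixed $a,b,y$, condition 3 of Lemma 7 is therefore preserved by adding to $x$ any polynomial of degree less than $r$. It has at most $q^{k-r}/|a|$ solutions $x$. They form a disjoint union of intervals of dimension $r$, on each of which $G=aT^2+2byT+cy^2$ satisfies (2).

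For this $G$ we have $\Delta=Dy^2$, so the left side of (3) is at most $4k-2r$. Since $\delta k<2r+2$, this is at most $8r/\delta$ for large $d$. Apply Proposition 6 with $K=8/\delta$, and put $\kappa=8ep/(\delta\sqrt q)<1$. We obtain
$$\Sigma_k\ll\kappa^{r/p}\sum_{a,b}\frac{q^{k-r}}{|a|}\sum_{\deg y\le r}|y_1|^{1/2}.$$

By (7), $\sum_{a,b}|a|^{-1}\le q^{o(d)}$. Each $y_1$ has the form $v^2w^3$ with $v,w$ monic, so
$$\sum_{\deg y\le r}|y_1|^{1/2}\ll q^r\sum_{\deg v,\,\deg w\le r}|v|^{-1}|w|^{-3/2}\ll rq^r.$$
Hence
$$\Sigma_k\ll q^{d+o(d)}\,q^j\kappa^{(\delta d+j)/(2p)}.$$
The last expression increases with $j$, because $\kappa\ge q^{-1/2}$. Taking $j=\epsilon d$ and using $\delta+\epsilon=12p\epsilon$, we get
$$\Sigma_k\ll q^{d+o(d)}(q\kappa^6)^{\epsilon d}=q^{d+o(d)}\kappa_2^{6\epsilon d}.$$

Adding the three ranges proves the theorem. $\square$

*Proof of Theorem 1.* We have $F(f)=(f+b/2)^2+D$, and $-D$ is not a square. For large $d$, the map $f\mapsto f+b/2$ permutes $M_d$.

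Since $9p>8e$, we have $q>(24ep^2)^2>(8ep)^3$. Thus $\kappa_1,\kappa_2<1$ for $\delta=1$, and hence for some $\delta<1$. With this $\delta$, Theorem 2 applies for all large $d$ and gives
$$\sum_{f\in M_d}\Lambda(f^2+D)\sim\mathfrak S(D)q^d.$$

It remains to discard prime powers. For $d>\deg D$, the equation $f^2+D=\pi^2$ is impossible, because $\pi+f$ has degree $d$ and would divide $D$. There are $O(q^{2d/3})$ higher prime powers of degree $2d$, and each arises from at most one $f$. Each prime value has weight $2d$, and the theorem follows. $\square$
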